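\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Le}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\PP}{\mathsf P}
\newcommand{\DD}{\mathsf D}
\newcommand{\EE}{\mathsf E}
\newcommand{\Df}{\mathcal D}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
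\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp stability in Steiner's perimeter inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of Steiner's perimeter inequality, in every codimension, for sets of finite perimeter with sections of bounded measure and arbitrary shape. The distance from the translates of the symmetral is bounded by the square root of the perimeter deficit times a weighted isoperimetric constant, and both factors are optimal. An estimate of this kind was previously available for convex sets. We also determine the optimal modulus of stability, up to constants, for symmetrals whose sections do not degenerate, for symmetrals with a Lipschitz profile, and for all polyhedra. For a rigid polyhedron in $\R^n$ it is one of $\sqrt\e$, $\sqrt{\e\log(1/\e)}$, $\e^{1/3},\dots,\e^{1/(n-1)}$, according to a combinatorial rule.
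\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Steiner's symmetrization replaces the sections of a set by parallel $k$-planes with centered balls of equal measure, and it does not increase perimeter. Symmetry of minimizers in geometric variational problems is deduced from the equality cases of this inequality. Approximate symmetry of approximate minimizers requires a quantitative version of it.

Equality cases have been studied in depth. Chleb\'ik, Cianchi and Fusco \cite{CCF} showed that they reduce to translations of the symmetral when the latter has a connected projection, no vertical boundary and no vanishing sections. Cagnetti, Colombo, De Philippis and Maggi \cite{CCDM} described all equality cases in codimension one, and characterized this rigidity property for several classes of symmetrals, polyhedra among them. Further characterizations are due to Domazakis \cite{Dom} and Perugini \cite{P1,P2}. Much less is known about stability. The only quantitative form of the inequality known to us is that of Barchiesi, Cagnetti and Fusco \cite{BCF}, which concerns convex sets.

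Here we develop a stability theory with no assumption on the shape of the competing sets, in every codimension. In section \ref{s:sharp} we state a quantitative counterpart of the rigidity theorems of \cite{CCF,CCDM}, with the sharp exponent and a geometric constant (Theorem \ref{t:main}). In section \ref{s:char} we compute the optimal modulus of stability when just one of the two obstructions to rigidity is allowed: arbitrary vertical boundaries in Theorem \ref{t:gamma}, and arbitrary vanishing sections in Theorem \ref{t:lip}. For polyhedra we allow both and obtain a complete classification (Theorem \ref{t:poly}). It shows that a rigid symmetral may well fail to be stable with exponent $1/2$. For a general symmetral presenting both obstructions we prove an upper bound, but not a matching lower bound. An application to the P\'olya--Szeg\H o inequality is given in appendix \ref{s:ps}.

\subsection{Steiner's inequality and the stability problem}
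Let $\R^n=\R^m\times\R^k$ with $m,k\ge1$, and write $x=(z,y)$. We denote by $B_r(b)$ the open ball of $\R^k$ with radius $r$ and center $b$, by $\omega_k$ the volume of the unit ball, and by $|\cdot|$ the Lebesgue measure. Fix an open set $\Om\subset\R^m$, a number $\rho>0$ and a Borel function $r:\Om\to[0,\rho]$. We set
\[
F=\{(z,y):z\in\Om,\ |y|<r(z)\}\,,\qquad v=\omega_k\,r^k\,,\qquad \s=k\,\omega_k\,r^{k-1}\,1_{\{r>0\}}\,,
\]
so that $v$ and $\s$ are the measure and the perimeter of the sections of $F$. We always assume that $v\in BV(\Om)$ and $0<\int_\Om\s<\infty$. Perimeters are relative to $\Om\times\R^k$, the global problem being the case $\Om=\R^m$. The perimeter of $F$ above a Borel set $G\subset\Om$ is (see \cite{CCF,BCF})
\begin{equation}\label{PF}
\PP(G)=P(F;G\times\R^k)=|(\s\Le^m,Dv)|(G)=\int_G\sqrt{\s^2+|\nabla v|^2}+|D^sv|(G)\,.
\end{equation}
A set $E\subset\Om\times\R^k$ is \emph{$v$-distributed} if its sections $E_z=\{y:(z,y)\in E\}$ have measure $v(z)$ for a.e.\ $z$, that is, if $F$ is its Steiner symmetral. From now on $E$ is a $v$-distributed set of finite perimeter. Steiner's inequality states that
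\[
\DD(G)=P(E;G\times\R^k)-\PP(G)
\]
is a non-negative measure. Given $b:\Om\to\R^k$, let $F_b$ be the set with sections $B_{r(z)}(b(z))$; for constant $b$ it is a translate of $F$. The \emph{deficit} and the \emph{asymmetry} of $E$, and the \emph{modulus of stability} of $F$, are
\[
\Df(E)=P(E)-P(F)\,,\qquad \alpha(E)=\min_{b\in\R^k}|E\Delta F_b|\,,\qquad
\Phi_F(\e)=\sup\{\alpha(E):\Df(E)\le\e\}\,.
\]
Rigidity means that $\Phi_F(0)=0$, and the stability problem is to find the size of $\Phi_F(\e)$. For every $F$ one has $\Phi_F(\e)\ge c_F\sqrt\e$ when $\e$ is small (Lemma \ref{l:sqrt}).

We recall the two results closest to ours. Below, $v^\wedge$ is the approximate lower limit of $v$, $S_v$ is its approximate discontinuity set, and $D^cv$ is the Cantor part of $Dv$.

\begin{theoremletter}[\cite{CCDM}]\label{t:A}
Let $k=1$, $\Om=\R^m$, and let $D^cv$ be concentrated on a Borel set $K$. Rigidity holds provided $\{v^\wedge=0\}\cup S_v\cup K$ does not essentially disconnect $\{v>0\}$.
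\end{theoremletter}

The hypothesis asks that the interface of any non-trivial partition of $\{v>0\}$ has a portion of positive $\Ha^{m-1}$-measure outside $\{v^\wedge=0\}\cup S_v\cup K$.

\begin{theoremletter}[\cite{BCF}]\label{t:B}
If $E$ is a bounded open convex set, then $\alpha(E)\le C\sqrt{\Df(E)}$, with $C$ depending on the dimension and on the size and eccentricity of the body.
\end{theoremletter}

\subsection{A sharp stability theorem}\label{s:sharp}
Let $\kappa:\Om\to[0,1]$ be any Borel function such that $\s\Le^m=\kappa\,\PP$. It is the length of the $y$-component of the normal to $F$. Thus $\kappa=(1+|\nabla r|^2)^{-1/2}$ a.e.\ on $\{v>0\}$, and $\kappa=0$ at $|D^sv|$-a.e.\ point.

\begin{definition}
We let $\tau$ be the least constant such that
\begin{equation}\label{tau}
\min\Big\{\int_G\s\,,\int_{\Om\setminus G}\s\Big\}\le\tau\int_{\Om\cap\pa^*G}\kappa\,v^\wedge\,d\Ha^{m-1}
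\end{equation}
for every set $G$ of locally finite perimeter in $\Om$, with $\tau=\infty$ if there is none.
\end{definition}

If $K$ is Lebesgue negligible, one can choose $\kappa$ so that $\kappa v^\wedge$ vanishes exactly on the set appearing in Theorem \ref{t:A}. Hence \eqref{tau} is a quantitative version of essential connectedness.

\begin{theorem}\label{t:main}
If $\tau<\infty$, then every $v$-distributed set of finite perimeter satisfies
\[
\alpha(E)\le C(k)\,(1+\tau)\,\rho\,\sqrt{P(F)\,\Df(E)}\,.
\]
The constant $C(k)$ depends on the codimension only.
\end{theorem}

\begin{corollary}\label{c:convex}
Let $F$ be a bounded open convex set with projection $\Om$, diameter $R$ and inradius $R_0$. Then every $v$-distributed set of finite perimeter, convex or not, satisfies
\[
\alpha(E)\le C(k)\,n\,\frac R{R_0}\,\rho\,\sqrt{P(F)\,\Df(E)}\,.
\]
\end{corollary}

Since $\PP$ and $\DD$ are non-negative measures, the same estimate holds with perimeters computed in the whole of $\R^n$.

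\begin{remark}
The linear dependence on $\tau$ and on $R/R_0$ is optimal. For $F=(0,L)\times B_1(0)$ with $L\ge1$, the quantities $\tau$, $R/R_0$ and $P(F)$ are of order $L$. If $b(z)=tze_1$ and $0<tL\le1$, then $\alpha(F_b)\ge c\,tL^2$ and $\Df(F_b)\le C\,t^2L$ by \eqref{balls} and \eqref{area} below.
\end{remark}

\begin{remark}
Convexity is far from necessary for $\tau<\infty$. For instance, let $k=1$, let $\Om$ be a bounded connected Lipschitz domain, and set $d=\dist(\cdot,\pa\Om)$. If $r$ is locally Lipschitz with $r\ge c\,d$ and $|\nabla r|\le C\,r/d$, then $\kappa r\ge c\,d$. Hence $\tau<\infty$ by the weighted Poincar\'e inequality of \cite{BoS}.
\end{remark}

\subsection{Characterizations of the modulus of stability}\label{s:char}
Given an $\R^m$-valued Radon measure $\zeta$ on $\Om$, we define the non-negative measure
\[
\EE[\zeta]=\tfrac12\,|(\s\Le^m,Dv+\zeta)|+\tfrac12\,|(\s\Le^m,Dv-\zeta)|-|(\s\Le^m,Dv)|\,.
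\]
For $f\in BV_{loc}(\Om)$ we put
\[
\En(f)=\EE[v^\wedge Df](\Om)\,,\qquad \osc f=\inf_{t\in\R}\int_\Om|f-t|\,\s\,,
\]
and we set $\Gamma_F(\e)=\sup\{\osc f:|f|\le1,\ \En(f)\le\e\}$. The functional $\En$ is explicit and convex. It is quadratic in small gradients and linear in large ones, and on jumps its density is $(v^\wedge[f]-[v])_+$, where $[f]$ is the size of the jump of $f$.

\begin{theorem}\label{t:gamma}
For every $F$ and every $\e>0$,
\begin{equation}\label{upper}
\Phi_F(\e)\le C(k)\,\rho\,\Big(\Gamma_F(\e)+\sqrt{P(F)\,\e}\Big)\,.
\end{equation}
If $r\ge\lambda>0$ a.e.\ on $\{r>0\}$, then also
\begin{equation}\label{lower}
\Phi_F(\e)\ge c(k)\,\rho\,(\lambda/\rho)^k\,\Gamma_F(\e)\,.
\end{equation}
\end{theorem}

In the second case $\Phi_F(\e)$ is therefore comparable to $\Gamma_F(\e)+\sqrt\e$ for small $\e$, whatever the jump and Cantor parts of $Dv$ are. When the base is an interval the criterion can be made completely explicit.

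\begin{corollary}\label{c:1d}
Let $\Om=(0,1)$ and $r\ge\lambda>0$. Then $\Phi_F(\e)=O(\sqrt\e)$ if and only if
\[
D^sv=0\qquad\text{and}\qquad\int_0^1 z^2(1-z)^2\,|r'(z)|^3\,dz<\infty\,.
\]
\end{corollary}

Thus a smooth planar set with a vertical inflection point, such as the one given by $r(z)=2+\sqrt[3]{z-1/2}$, is rigid but is not stable with exponent $1/2$.

We next allow the sections to vanish in an arbitrary way, but exclude steep boundaries. Let $\Om=\R^m$ and let $r$ be $L$-Lipschitz. Consider the maximal dyadic cubes $Q$ whose side $\ell_Q$ satisfies $10\sqrt m\,(1+L)\,\ell_Q\le\inf_Qr$. They form a partition of $\{r>0\}$. Write $Q\sim Q'$ if the open concentric doubles $2Q$ and $2Q'$ intersect. For a family $\mathbf b=\{b_Q\}\subset\R^k$ set
\[
N(\mathbf b)=\sum_Q\sum_{Q'\sim Q}\ell_Q^{n-3}\min\{|b_Q-b_{Q'}|,\ell_Q\}^2\,,\qquad
O(\mathbf b)=\inf_{y\in\R^k}\sum_Q\ell_Q^{n-1}\min\{|b_Q-y|,\ell_Q\}\,,
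\]
and let $\Gamma_F^*(\e)=\sup\{O(\mathbf b):N(\mathbf b)\le\e\}$. One may think of a network of springs, each of which breaks when stretched beyond its own length.

\begin{theorem}\label{t:lip}
If $\Om=\R^m$ and $r$ is $L$-Lipschitz, then there is $C=C(n,L)$ such that
\[
C^{-1}\,\Gamma_F^*(\e/C)\le\Phi_F(\e)\le C\,\Gamma_F^*(C\e)+C\rho\sqrt{P(F)\,\e}\,,\qquad\forall\,\e>0\,.
\]
\end{theorem}

We finally turn to polyhedra, where vertical boundaries and vanishing sections coexist.

\begin{definition}\label{d:poly}
Let $\Om=\R^m$. We say that $F$ is \emph{polyhedral} if the following holds for finitely many $m$-dimensional compact convex polytopes $T_i$, called \emph{cells}. Two cells are disjoint or meet in a common proper face; in the interior of $T_i$ the function $r$ is positive and agrees with an affine function $r_i$; and $r=0$ outside the cells.

A \emph{wall} is a common facet $W=T_i\cap T_j$ on which neither $r_i$ nor $r_j$ vanishes identically. After cutting the cells along all the hyperplanes $\{r_i=r_j\}$, we assume that $r_i-r_j$ does not change sign on $W$. Then $Z_W=W\cap\{r_i=r_j\}$ is a face of $W$, possibly empty or equal to $W$. The \emph{order} of $W$ is
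\[
q_W=\begin{cases}
m-\dim Z_W\,,&\text{if $r_i$ is positive somewhere on $Z_W$}\,,\\
n-1-\dim Z_W\,,&\text{if $Z_W\ne\emptyset$ and $r_i=0$ on $Z_W$}\,,\\
\infty\,,&\text{if $Z_W=\emptyset$}\,.
\end{cases}
\]
We let $q(F)$ be the least integer $q\ge1$ such that any two cells are joined by a chain of cells crossing only walls of order at most $q$. If there is no such integer, $q(F)=\infty$.
\end{definition}

Geometrically, $q_W$ is the codimension in $\pa F$ of the set where the non-vertical boundaries above $T_i$ and $T_j$ touch. For $k=1$ the definition covers all polyhedral symmetrals. Set
\[
\mu_1(\e)=\sqrt\e\,,\qquad\mu_2(\e)=\sqrt{\e\log(1/\e)}\,,\qquad\mu_q(\e)=\e^{1/q}\quad(3\le q<\infty)\,,\qquad\mu_\infty(\e)=1\,.
\]

\begin{theorem}\label{t:poly}
If $F$ is polyhedral and $q=q(F)\in\{1,\dots,n-1,\infty\}$, then there are $C,\e_0>0$, depending on $F$, such that
\[
C^{-1}\mu_q(\e)\le\Phi_F(\e)\le C\,\mu_q(\e)\,,\qquad\forall\,\e\in(0,\e_0)\,.
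\]
\end{theorem}

\begin{example}
Let $k=1$ and $1\le q\le n-1$. Take $r=1$ on $(-1,0)\times(0,1)^{m-1}$ and $r=1+z_2+\dots+z_q$ on $(0,1)^m$. Then $q(F)=q$, so every modulus in the list occurs. In $\R^3$, the rigid polyhedra whose base is disconnected by the jumps of $v$, such as the one drawn in \cite{CCDM}, all have $q(F)=2$. For them the estimate of Theorem \ref{t:B} fails by exactly a factor $\sqrt{\log(1/\e)}$.
\end{example}

As in \cite{BCF}, we control the shape of the sections by the quantitative isoperimetric inequality, and their position by a Poincar\'e inequality. The functional $\EE$ is modelled on the perimeter formula of \cite{CCDM}. Both papers measure position by the barycenter of $E_z$. This cannot work for general sets, because a tiny and distant piece of $E$ moves the barycenter arbitrarily at almost no cost. We use normalized trigonometric moments instead. They are bounded, and on a ball they depend on the center but not on the radius. The key fact, Proposition \ref{p:key}, is that their energy $\En$ is controlled by the deficit, for every set $E$.

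\section{Tools from Geometric Measure Theory}

We refer to \cite{AFP} for the theory of $BV$ functions. Unless otherwise stated, $C$ and $c$ are positive constants depending on $k$ only. For $A\subset\R^n$ and $U\subset\Om$ we write $|A|_U=|A\cap(U\times\R^k)|$.

\subsection{Sections of sets of finite perimeter}
Let $\nu=(\nu_z,\nu_y)$ be the outer normal to $E$, and let $\mathbf p(z,y)=z$. By Vol'pert's theorem and the coarea formula (see \cite[Section 2]{BCF}), $E_z$ has finite perimeter $p_E(z)$ for a.e.\ $z$, and
\[
\int_{\pa^*E}\psi\,|\nu_y|\,d\Ha^{n-1}=\int_\Om dz\int_{\pa^*E_z}\psi\,d\Ha^{k-1}
\]
for every bounded Borel function $\psi$. We introduce the $\R\times\R^m$-valued measure on $\Om$
\[
T[\psi]=\mathbf p_\#\Big(\psi\,(|\nu_y|,-\nu_z)\,\Ha^{n-1}\llcorner\pa^*E\Big)\,.
\]
If $\psi=\psi(y)$ is smooth and bounded, the divergence theorem for horizontal vector fields shows that $M(z)=\int_{E_z}\psi$ belongs to $BV(\Om)$, with
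\begin{equation}\label{T}
T[\psi]=\Big(\Big(\int_{\pa^*E_z}\psi\Big)\Le^m,\ DM\Big)\,.
\end{equation}
In particular $T[1]=(p_E\Le^m,Dv)$. Since $(|\nu_y|,-\nu_z)$ is a unit vector,
\begin{equation}\label{split}
|T[1+\psi]|+|T[1-\psi]|\le2\,(\PP+\DD)\qquad\text{whenever $|\psi|\le1$}\,.
\end{equation}
By the isoperimetric inequality $p_E\ge\s$. Taking $\psi=0$ in \eqref{split}, and using the convexity of $t\mapsto\sqrt{t^2+|\nabla v|^2}$, we obtain
\begin{equation}\label{secdef}
\int_\Om\kappa\,(p_E-\s)\le\Df(E)\,.
\end{equation}
Set $\eta=\sqrt{(p_E-\s)/\s}$ on $\{v>0\}$. Since $\int_{\{v>0\}}\s/\kappa\le P(F)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eta}
\int_{\{v>0\}}\eta\,\s\le\sqrt{P(F)\,\Df(E)}\,.
\end{equation}
By the sharp quantitative isoperimetric inequality \cite{FMP,FiMP}, for a.e.\ $z\in\{v>0\}$ there is $b(z)\in\R^k$ such that
\begin{equation}\label{FMP}
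|E_z\Delta B_{r(z)}(b(z))|\le C\,\eta(z)\,v(z)\,.
\end{equation}
For $k=1$ this is trivial, since either $E_z$ is an interval or $\eta(z)\ge1$.

\subsection{The measure $\EE$}

\begin{lemma}\label{l:E}
Let $\zeta,\zeta'$ be $\R^m$-valued Radon measures and let $\theta:\Om\to[-1,1]$ be a Borel function.
\begin{enumerate}
\item[(i)] $\EE[\theta\zeta]\le|\theta|\,\EE[\zeta]$ and $2\,\EE[(\zeta+\zeta')/2]\le\EE[\zeta]+\EE[\zeta']$.
\item[(ii)] $\EE[\theta D^sv]=0$. If $|\theta|\le1/2$, then $\EE[\theta Dv]\le4\,\theta^2\kappa\,\s\,\Le^m$.
\item[(iii)] Let $\EE=\EE[\zeta]$. The densities with respect to a common dominating measure satisfy
\[
|\zeta|\le\PP+\EE\,,\qquad\kappa^2|\zeta|^2\le2\,\EE\,(\PP+\EE)\,.
\]
Consequently $\int_G\kappa\,d|\zeta|\le\sqrt{2\,\EE(G)\,(\PP(G)+\EE(G))}$ for every Borel set $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with densities. Let $A$ and $Z$ be those of $(\s\Le^m,Dv)$ and $(0,\zeta)$, and set $A_\pm=A\pm Z$. Then $\EE=\frac12|A_+|+\frac12|A_-|-|A|$ is a convex even function of $Z$ vanishing at $Z=0$, which gives (i).

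The first claim in (ii) follows from $\frac12(1+\theta)+\frac12(1-\theta)=1$. The second one follows because the second derivative of $t\mapsto\sqrt{1+t^2|\nabla r|^2}$ is at most $8\kappa$ for $t\ge1/2$.

In (iii), the first inequality is $2|Z|\le|A_+|+|A_-|$, and it implies the second one where $A=0$. Elsewhere let $\mathbf n=A/|A|$, whose first component is $\kappa$. The component $Z^\perp$ of $Z$ orthogonal to $\mathbf n$ satisfies
\[
\kappa^2|Z|^2\le|Z^\perp|^2=|A_\pm|^2-(A_\pm\cdot\mathbf n)^2\le2\,|A_\pm|\,(|A_\pm|-A_\pm\cdot\mathbf n)\,.
\]
Averaged over the two signs, $|A_\pm|$ gives $\PP+\EE$ and $|A_\pm|-A_\pm\cdot\mathbf n$ gives $\EE$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

By (i) we have $\Gamma_F(t\e)\le t\,\Gamma_F(\e)$ for $t\ge1$.

\subsection{Sets with balls as sections}
We shall often use the elementary bounds
\begin{equation}\label{balls}
c\,r^{k-1}\min\{|b-b'|,r\}\le|B_r(b)\Delta B_r(b')|\le C\,r^{k-1}\min\{|b-b'|,r\}\,.
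\end{equation}
They imply that, if $r\ge\lambda$ on $U$ and $b,b'\in\R^k$, then
\begin{equation}\label{compare}
|U|\,\lambda^{k-1}\min\{|b-b'|,\lambda\}\le C\,\big(|E\Delta F_b|_U+|E\Delta F_{b'}|_U\big)\,.
\end{equation}
If $r>0$ and $b$ are locally Lipschitz on an open set $U$, the area formula gives
\begin{equation}\label{area}
P(F_b;U\times\R^k)=\int_U\s\int_{S^{k-1}}\sqrt{1+|\nabla r+\nabla(b\cdot\theta)|^2}\,d\theta\le\PP(U)+\int_U\s\,|\nabla b|^2\,.
\end{equation}
Here $d\theta$ is the uniform probability on $S^{k-1}$. The inequality holds because the linear term in Taylor's formula has zero average.

\begin{lemma}\label{l:shear}
Let $\s_0=k\omega_k\rho^{k-1}$. If $\beta\in BV_{loc}(\Om)$ is bounded, then $P(F_{\beta e_1})\le P(F)+\EE[\s_0D\beta](\Om)$.
\end{lemma}

\begin{proof}
Fix an open set $U\Subset\Om$. Let $v_h,\s_h,\beta_h$ be a sequence of mollifications of $v,\s,\beta$, converging a.e.\ in $U$. Let $\delta>0$ be such that $|U\cap\{v_h=\delta\}|=0$ for all $h$. Denote by $E_h$ the set whose sections are the balls of center $\beta_he_1$ and measure $(v_h-\delta)_+$, and by $\tilde\s_h\le\s_0$ the perimeter of these balls. The part of $\pa E_h$ above $\{v_h\le\delta\}$ is $\Ha^{n-1}$-negligible. By the identity in \eqref{area}, by convexity, and by Jensen's inequality for the mollifications,
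\begin{align*}
P(E_h;U\times\R^k)&\le\int_U\int_{S^{k-1}}|(\tilde\s_h,\nabla v_h+\theta_1\tilde\s_h\nabla\beta_h)|\,d\theta
\le\frac12\sum_\pm\int_U|(\tilde\s_h,\nabla v_h\pm\s_0\nabla\beta_h)|\\
&\le P(F)+\EE[\s_0D\beta](\Om)+\int_U(\tilde\s_h-\s_h)_+\,.
\end{align*}
The last integral tends to zero, since $\limsup_h\tilde\s_h\le\s$ a.e. We let $h\to\infty$, $\delta\to0$ and $U\uparrow\Om$, and use the lower semicontinuity of perimeter.
\end{proof}

\begin{lemma}\label{l:sqrt}
For every $F$ there is $c_F>0$ such that $\Phi_F(\e)\ge c_F\sqrt\e$ for all small $\e$.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(\Om)$ which is not a.e.\ constant on $\{r>0\}$. The set $F_{t\phi e_1}$ is the image of $F$ under $(z,y)\mapsto(z,y+t\phi(z)e_1)$. Its perimeter is thus a smooth function of $t$, minimal at $t=0$, and its deficit is $O(t^2)$. By \eqref{balls}, for $0<t\le1$ its asymmetry is at least $c\,t\inf_{s\in\R}\int\s\min\{|\phi-s|,r\}$, and this infimum is positive.
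\end{proof}

\section{Trigonometric moments and sharp stability}

In section \ref{s:one} we introduce our substitute for the barycenter function, and in section \ref{s:var} we estimate its variation. In section \ref{s:up} we prove \eqref{upper}, Theorem \ref{t:main} and Corollary \ref{c:convex}.

\subsection{The moments of a single section}\label{s:one}
Let $\mathcal T$ be the family of functions
\[
\vp(y)=\cos(\xi\cdot y-\vartheta)\,,\qquad|\xi|\le1/\rho\,,\quad0\le\vartheta\le2\pi\,,
\]
and let $d\vp$ be the uniform probability in the parameters $(\xi,\vartheta)$. We use the classical device of recovering a truncated distance from random frequencies:
\begin{equation}\label{fourier}
\min\{|b-b'|,\rho\}\le C\rho\int_{\mathcal T}|\vp(b)-\vp(b')|\,d\vp\,,\qquad\forall\,b,b'\in\R^k\,.
\end{equation}
Indeed, the integral is $2/\pi$ times the average of $|e^{i\xi\cdot(b-b')}-1|$. This is a continuous function of $t=|b-b'|/\rho$ which is positive for $t>0$, is comparable to $t$ near $0$, and has a positive limit at infinity.

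Fix $\vp\in\mathcal T$. For $0\le t\le\omega_k\rho^k$ let $J(t)$ be the integral of $\cos(\xi\cdot y)$ over the centered ball of measure $t$. Then $J'(t)$ is the average of $\cos(\xi\cdot y)$ over the boundary of that ball, so that
\[
\tfrac12\le J'\le1\,,\qquad \tfrac t2\le J(t)\le t\,.
\]
Since $\sin(\xi\cdot y)$ is odd, for every $b\in\R^k$ we have
\begin{equation}\label{mean}
\int_{B_r(b)}\vp=\vp(b)\,J(v)\,,\qquad\int_{\pa B_r(b)}\vp=\vp(b)\,J'(v)\,\s\,.
\end{equation}
We set $M(z)=\int_{E_z}\vp$ and, on $\{v>0\}$,
\[
f=\frac M{J(v)}\,,\qquad g=\frac1{p_E}\int_{\pa^*E_z}\vp\,.
\]
We extend $g$ to a Borel function on $\Om$ with $|g|\le1$. Notice that $|f|\le2$ and that, by \eqref{mean},
\begin{equation}\label{fclose}
|f(z)-\vp(b)|\le\frac{2\,|E_z\Delta B_{r(z)}(b)|}{v(z)}\,,\qquad\forall\,b\in\R^k\,.
\end{equation}

\begin{lemma}\label{l:drift}
We have $|g-f\,J'(v)|\le C\eta$ a.e.\ on $\{v>0\}$.
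\end{lemma}

\begin{proof}
The left-hand side is at most $3$, so we may assume $\eta\le1$. Let $b=b(z)$ be as in \eqref{FMP}. Put $B=B_r(b)$, $a=|E_z\Delta B|/v\le C\eta$, and $X(y)=(y-b)/\max\{|y-b|,r\}$. Then $|X|\le1$, $X$ is the outer normal on $\pa B$, and $0\le\Div X\le k/r=\s/v$. Hence
\[
\int_{\pa^*E_z}(1-X\cdot\nu_{E_z})=p_E-\s-\int(1_{E_z}-1_B)\Div X\le(\eta^2+a)\,\s\,,
\]
and the integrand on the left is non-negative. Moreover $|\Div(\vp X)|\le2k/r$, because $|\nabla\vp|\le1/r$. Therefore
\[
\Big|\int_{\pa^*E_z}\vp-\int_{\pa B}\vp\Big|=\Big|\int_{\pa^*E_z}\vp\,(1-X\cdot\nu_{E_z})+\int(1_{E_z}-1_B)\Div(\vp X)\Big|\le(\eta^2+3a)\,\s\,.
\]
By \eqref{mean} and $p_E=(1+\eta^2)\s$, this gives $|g-\vp(b)J'(v)|\le2\eta^2+3a$. We conclude by \eqref{fclose}.
\end{proof}

\subsection{The variation of the moments}\label{s:var}

\begin{proposition}\label{p:key}
There is $c_0=c_0(k)\in(0,1/2]$ with the following property. If $\vp\in\mathcal T$ and $0<\delta<\omega_k\rho^k$, then $f_\delta=M/J(\max\{v,\delta\})$ belongs to $BV_{loc}(\Om)$, satisfies $|f_\delta|\le2$, and
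\[
\En(c_0f_\delta)\le\Df(E)+\int_{\{0<v\le\delta\}}\s\,.
\]
\end{proposition}

\begin{proof}
{\it Step one:} We compute $Df_\delta$. Let $w=J(\max\{v,\delta\})$. By the chain rule \cite[Theorem 3.99]{AFP}, $Dw=\theta\,Dv$ for a Borel function $\theta$ with $0\le\theta\le1$ and $\theta=J'(v)$ a.e.\ on $\{v>\delta\}$. The functions $M$ and $w$ are bounded and locally of bounded variation, and $w\ge\delta/2$. Thus $f_\delta\in BV_{loc}(\Om)$.

We apply the product rule \cite[Example 3.97]{AFP} to $M=f_\delta\,w$. Orienting the jump sets so that $w^+\ge w^-$, on them we write
\[
M^+-M^-=w^-(f_\delta^+-f_\delta^-)+f_\delta^+(w^+-w^-)\,.
\]
We obtain $DM=w^\wedge Df_\delta+\hat f\,Dw$, where $\hat f$ is a Borel function with $|\hat f|\le2$ and $\hat f=f_\delta$ a.e. Hence
\begin{equation}\label{chain}
w^\wedge Df_\delta=DM-g_\delta\,Dv\,,\qquad|g_\delta|\le2\,,\qquad g_\delta=f\,J'(v)\ \text{ a.e.\ on }\{v>\delta\}\,,
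\end{equation}
where $g_\delta=\hat f\theta$. Notice also that $v^\wedge\le2\,w^\wedge$ everywhere.

\medskip

\noindent{\it Step two:} Let $\zeta_1=(DM-g\,Dv)/2$. We show that $\EE[\zeta_1]\le\DD$. The function $\psi(z,y)=(\vp(y)-g(z))/2$ satisfies $|\psi|\le1$, and has zero integral on $\pa^*E_z$ for a.e.\ $z$. By \eqref{T},
\[
T[1\pm\psi]=(p_E\Le^m,Dv\pm\zeta_1)\,.
\]
The claim follows from \eqref{split} and $p_E\ge\s$.

\medskip

\noindent{\it Step three:} Let $\zeta_2=(g-g_\delta)\,Dv/6$. By Lemma \ref{l:E}(ii), Lemma \ref{l:drift} and \eqref{secdef},
\[
\EE[\zeta_2](\Om)\le\frac19\int_\Om(g-g_\delta)^2\kappa\,\s\le C\,\Df(E)+\int_{\{0<v\le\delta\}}\s\,.
\]
By \eqref{chain} we have $w^\wedge Df_\delta=2\zeta_1+6\zeta_2$. Lemma \ref{l:E}(i) then gives
\[
\EE\Big[\frac{v^\wedge Df_\delta}{24}\Big]\le\EE\Big[\frac{w^\wedge Df_\delta}{12}\Big]\le\frac16\,\EE[\zeta_1]+\frac12\,\EE[\zeta_2]\,.
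\]
A further application of Lemma \ref{l:E}(i) removes the constant $C$.
\end{proof}

\subsection{Upper bounds for the asymmetry}\label{s:up}

\begin{proof}[Proof of Theorem \ref{t:gamma}, upper bound]
Let $\Df(E)\le\e$, and write $f_\vp$ for the function $f$ associated with $\vp$. We let $\delta\to0$ in Proposition \ref{p:key}. By dominated convergence and $\Gamma_F(t\e)\le t\,\Gamma_F(\e)$, we find
\[
\osc f_\vp\le\Gamma_F(\e)/c_0\,,\qquad\forall\,\vp\in\mathcal T\,.
\]
Let $z,z'\in\{v>0\}$ be points at which \eqref{FMP} holds. By \eqref{balls}, \eqref{fourier} and \eqref{fclose},
\begin{align*}
|E_z\Delta B_{r(z)}(b(z'))|&\le C\,\eta(z)\,v(z)+C\,\s(z)\min\{|b(z)-b(z')|,\rho\}\\
&\le C\rho\,\s(z)\Big(\eta(z)+\eta(z')+\int_{\mathcal T}|f_\vp(z)-f_\vp(z')|\,d\vp\Big)\,.
\end{align*}
For each fixed $z'$, the integral in $z$ of the left-hand side is at least $\alpha(E)$. We integrate in $z$, and then average the resulting bound in $z'$ with respect to $\s\,dz'/\int\s$. This yields
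\[
\alpha(E)\le C\rho\,\Big(\int_{\{v>0\}}\eta\,\s+\sup_{\vp\in\mathcal T}\osc f_\vp\Big)\,,
\]
and \eqref{upper} follows from \eqref{eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $f\in BV_{loc}(\Om)$ be bounded, and let $t_0$ be a median of $f$ for the measure $\s\Le^m$. By \eqref{tau}, the coarea formula and Lemma \ref{l:E}(iii),
\[
\int_\Om|f-t_0|\,\s\le\tau\int_\R dt\int_{\Om\cap\pa^*\{f>t\}}\kappa\,v^\wedge\,d\Ha^{m-1}=\tau\int_\Om\kappa\,v^\wedge\,d|Df|\le\tau\sqrt{2\,\En(f)\,(P(F)+\En(f))}\,.
\]
Hence $\Gamma_F(\e)\le2\tau\sqrt{P(F)\e}$ for $0<\e\le P(F)$, and \eqref{upper} proves the theorem when $\Df(E)\le P(F)$. Otherwise it suffices to observe that $\alpha(E)\le2|F|\le2\rho\,P(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:convex}]
We show that $\tau\le C\,nR/R_0$. Let $d(z)$ be the distance of $(z,0)$ from $\pa F$. The tangent hyperplanes to $F$ above $z$ lie at distance $\kappa(z)r(z)$ from $(z,0)$, so $\kappa r\ge d$ a.e. Since $\PP\ll\Le^m$ in $\Om$ and $d\le r$, we can choose $\kappa$ so that $\kappa r\ge d$ everywhere. Then $\kappa v\ge d\s/k$. It is therefore enough to prove
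\begin{equation}\label{poinc}
\osc f\le C\,n\,\frac R{R_0}\int_\Om d\,\s\,|\nabla f|
\end{equation}
for bounded smooth functions $f$. Indeed, the weight $d\s$ is positive and continuous, and the usual approximation extends \eqref{poinc} to $f=1_G$.

By symmetry and convexity we may assume that $0\in\Om$ and $d(0)=R_0$. Both $d$ and $r$ are concave. Hence, for $0<s<1$, we have $d\ge(1-s)R_0$ on $s\Om$ and $\s(z)\le s^{1-k}\s(sz)$ on $\Om$. Let $t=1-1/n$, so that $s^{1-n}\le3$ for $t\le s\le1$. Then
\[
\int_\Om|f(z)-f(tz)|\,\s(z)\,dz\le3R\int_t^1ds\int_{s\Om}|\nabla f|\,\s\le\frac{3R}{R_0}\int_\Om d\,\s\,|\nabla f|\,,
\]
because a point $z$ belongs to $s\Om$ only if $1-s\le d(z)/R_0$. Next, a log-concave density on a convex set of diameter at most $R$ satisfies the $L^1$-Poincar\'e inequality with constant $R$; see \cite{LS}. Applying this to $\s$ on $t\Om$, we find $a\in\R$ such that
\[
\int_\Om|f(tz)-a|\,\s(z)\,dz\le3\int_{t\Om}|f-a|\,\s\le3R\int_{t\Om}|\nabla f|\,\s\le\frac{3nR}{R_0}\int_\Om d\,\s\,|\nabla f|\,.
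\]
The sum of the two estimates is \eqref{poinc}.
\end{proof}

\section{The modulus of stability}

We complete the proof of Theorem \ref{t:gamma} in section \ref{s:thick}. Theorems \ref{t:lip} and \ref{t:poly} are proved in sections \ref{s:lip} and \ref{s:poly}.

\subsection{Symmetrals without vanishing sections}\label{s:thick}

\begin{proof}[Proof of Theorem \ref{t:gamma}, lower bound]
Let $S=\{r>0\}$ and $v_0=\omega_k\lambda^k$. Since $v_01_S=\min\{v,v_0\}$ a.e., the set $S$ has finite perimeter in $\Om$. Take $f\in BV_{loc}(\Om)$ with $|f|\le1$ and $\En(f)\le\e$, and put
\[
\beta=\beta_0\,f\,1_S\,,\qquad\beta_0=\frac{v_0}{\s_0}=\frac\rho k\Big(\frac\lambda\rho\Big)^k\le\lambda\,.
\]
On the points of density one of $S$ we have $v^\wedge\ge v_0$ and $\s_0D\beta=v_0Df$. On the points of density zero, $D\beta=0$. On $\pa^*S$ the inner trace of $v$ is at least $v_0$, so there $\s_0D\beta=\theta D^sv$ with $|\theta|\le1$. Lemma \ref{l:E}(i),(ii) and Lemma \ref{l:shear} thus give $\Df(F_{\beta e_1})\le\En(f)\le\e$. On the other hand, by \eqref{balls},
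\[
\alpha(F_{\beta e_1})\ge c\inf_{|t|\le\beta_0}\int_S\s\min\{|\beta-t|,r\}\ge\frac c2\,\beta_0\osc f\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:1d}]
Here constants may depend on $F$. By Theorem \ref{t:gamma}, $\Phi_F(\e)=O(\sqrt\e)$ if and only if
\begin{equation}\label{scalar}
(\osc f)^2\le C\,\En(f)\qquad\text{whenever $|f|\le1$}\,.
\end{equation}
Let $\ell(z)=z(1-z)$. We have $\osc f\le C\int\ell\,d|Df|$, and the two sides are comparable for monotone $f$.

Assume \eqref{scalar}. A function $f$ such that $Df$ is a small multiple of $|D^sv|$ has $\En(f)=0$, and so $D^sv=0$. If $f'=h$ is bounded and non-negative, dominated convergence gives $t^{-2}\En(tf)\to\frac12\int v^2h^2\kappa^3/\s$ as $t\to0$. Hence $(\int\ell h)^2\le C\int h^2\kappa^3$. Choosing $h=\ell\,\kappa^{-3}1_{\{\kappa>\delta\}}$ and letting $\delta\to0$, we get $\int\ell^2\kappa^{-3}<\infty$.

Conversely, assume that $D^sv=0$ and $\int\ell^2\kappa^{-3}<\infty$, and choose $\kappa>0$ everywhere. Let $\zeta=v^\wedge Df$. Distinguishing the cases $\EE\ge\PP$ and $\EE<\PP$ in Lemma \ref{l:E}(iii), the densities satisfy $|\zeta|\le2\EE+2\kappa^{-1}\sqrt{\EE\,\PP}$. As $\kappa^{-2}\PP=\kappa^{-3}\s\Le^1$, the Cauchy--Schwarz inequality gives $\osc f\le C\En(f)+C\sqrt{\En(f)}$. Since $\osc f$ is bounded, \eqref{scalar} follows.
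\end{proof}

\subsection{Symmetrals with Lipschitz profile}\label{s:lip}

\begin{proof}[Proof of Theorem \ref{t:lip}]
Here constants depend on $n$ and $L$. By the Lipschitz bound and the maximality of the cubes, $r$ is comparable to $\ell_Q$ on $3Q$. Hence the cubes $2Q$ have bounded overlap. If $Q\sim Q'$, then $\ell_Q$ and $\ell_{Q'}$ are comparable, and $|2Q\cap2Q'|\ge c\,\ell_Q^m$ because the cubes are dyadic. Finally, $\sum_Q\ell_Q^{n-1}\le CP(F)$.

\medskip

\noindent{\it Step one:} We prove the upper bound. On $2Q$ we can take $\kappa\ge c$, and then $\tau\le C$ by the relative isoperimetric inequality in a cube. Theorem \ref{t:main}, applied with $\Om=2Q$, provides $b_Q\in\R^k$ such that
\[
|E\Delta F_{b_Q}|_{2Q}\le C\,\ell_Q^{(n+1)/2}\sqrt{\DD(2Q)}\,.
\]
For $Q\sim Q'$, inequality \eqref{compare} on $2Q\cap2Q'$ gives
\[
\ell_Q^{n-3}\min\{|b_Q-b_{Q'}|,\ell_Q\}^2\le C\,\big(\DD(2Q)+\DD(2Q')\big)\,,
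\]
so that $N(\mathbf b)\le C\Df(E)$. By \eqref{balls} and the Cauchy--Schwarz inequality,
\[
\alpha(E)\le C\,O(\mathbf b)+\sum_Q|E\Delta F_{b_Q}|_Q\le C\,O(\mathbf b)+C\rho\sqrt{P(F)\,\Df(E)}\,.
\]

\medskip

\noindent{\it Step two:} We prove the lower bound. Take a smooth partition of unity $\{\phi_Q\}$ on $\{r>0\}$ with $\phi_Q$ supported in $2Q$, $\phi_Q=1$ on $\frac12Q$ and $|\nabla\phi_Q|\le C/\ell_Q$. Given $\mathbf b$, call $Q$ \emph{good} if $|b_Q-b_{Q'}|\le\ell_Q$ for all $Q'\sim Q$, and \emph{bad} otherwise. Define $b=\sum\phi_{Q'}b_{Q'}$ on the good cubes, and $b=b_Q$ on each bad cube $Q$. Since $b=b_Q$ on $\frac12Q$, \eqref{balls} gives $\alpha(F_b)\ge c\,O(\mathbf b)$.

On a good cube $|\nabla b|\le C\max_{Q'\sim Q}|b_Q-b_{Q'}|/\ell_Q$, so the integrals $\int_Q\s|\nabla b|^2$ add up to at most $CN(\mathbf b)$. Jumps of $b$ occur only on the faces of bad cubes. A bad cube thus creates an additional perimeter of at most $C\ell_Q^{n-1}$, and these terms also add up to at most $CN(\mathbf b)$.

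Now replace $r$ by $(r-\delta)_+$, where $|\{r=\delta\}|=0$, so that only finitely many cubes are involved. By \eqref{area} the corresponding set has perimeter at most $P(F)+CN(\mathbf b)$. Letting $\delta\to0$ we obtain $\Df(F_b)\le CN(\mathbf b)$.
\end{proof}

\subsection{Polyhedra}\label{s:poly}

\begin{proof}[Proof of Theorem \ref{t:poly}]
Here constants depend on $F$, and $\e$ is small.

\medskip

\noindent{\it Step one:} We prove the lower bound. If $q(F)=1$ it is Lemma \ref{l:sqrt}, so let $q=q(F)\ge2$. There is a union $G$ of some, but not all, of the cells, such that each wall between $G$ and the remaining cells has order at least $q$. Let $\mathcal W$ be the family of these walls. For small $t>0$ we consider
\[
b=t\,(1_G-\tfrac12)\,\chi\,e_1\,,
\]
where $\chi:\R^m\to[0,1]$ is a Lipschitz function.

By \eqref{area}, the interiors of the cells contribute at most $Ct^2\int|\nabla\chi|^2$ to $\Df(F_b)$. Above a facet, the perimeter of $F_b$ is the integral of the measure of the symmetric difference of the two adjacent balls. This exceeds the corresponding quantity for $F$ only where the balls are not nested. That can happen only on a wall $W=T_i\cap T_j\in\mathcal W$, at points where $|r_i-r_j|<t\chi$. There the excess is at most $C\,t\min\{r_i,r_j\}^{k-1}$.

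Writing a point of $W$ as a convex combination of vertices, we see that $|r_i-r_j|\ge c\dist(\cdot,Z_W)$ on $W$, or $|r_i-r_j|\ge c$ if $Z_W=\emptyset$. Thus $W$ contributes nothing if $q_W=\infty$. Otherwise the excess is confined to the points of $W$ within distance $C_1t$ of $Z_W$, a set of measure at most $Ct^{m-1-\dim Z_W}$. On this set $\min\{r_i,r_j\}\le Ct$ if $r_i$ vanishes on $Z_W$. In either case $W$ contributes at most $Ct^{q_W}$.

If $q\ge3$ we take $\chi=1$. Then $\alpha(F_b)\ge c\,t$, while $\Df(F_b)\le Ct^q$ if $q<\infty$, and $\Df(F_b)=0$ if $q=\infty$.

If $q=2$, let $Z$ be the union of the faces $Z_W$ with $W\in\mathcal W$ and $q_W=2$. All of them have dimension $m-2$. We take $\chi=0$ where $\dist(\cdot,Z)\le C_1t$, $\chi=1$ where $\dist(\cdot,Z)\ge\sqrt t$, and $\chi$ affine in $\log\dist(\cdot,Z)$ in between. Then $\int|\nabla\chi|^2\le C/\log(1/t)$. The walls of order two contribute nothing, and the others at most $Ct^3$. Hence $\Df(F_b)\le Ct^2/\log(1/t)$, and again $\alpha(F_b)\ge c\,t$.

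In all cases the choice $t=c\,\mu_q(\e)$ proves the lower bound.

\medskip

\noindent{\it Step two:} We turn to the upper bound, which is trivial if $q(F)=\infty$. Let $\Df(E)\le\e$. By Corollary \ref{c:convex}, applied above the interior of each cell, there are $b_i\in\R^k$ with
\begin{equation}\label{cells}
|E\Delta F_{b_i}|_{T_i}\le C\sqrt\e\,.
\end{equation}
For small $\e$ the quantity $\mu_q(\e)$ increases with $q$. By the definition of $q(F)$, it is thus enough to prove that
\begin{equation}\label{goal}
|b_+-b_-|\le C\,\mu_q(\e)
\end{equation}
whenever two cells, now denoted by $T_+$ and $T_-$, share a wall $W$ of finite order $q$. If $q=1$, then $Z_W=W$. In this case $r$ is Lipschitz and bounded away from zero on a small ball centered in the relative interior of $W$. Theorem \ref{t:main} applies on this ball, and \eqref{goal} follows from \eqref{compare} and \eqref{cells}.

\medskip

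\noindent{\it Step three:} We fix some notation for the case $q\ge2$, in which $d=\dim Z_W\le m-2$. Place the origin in the relative interior of $Z_W$, and write $z=(u,w)\in\R^d\times\R^{m-d}$, with $\R^d$ spanned by $Z_W$. Near the origin $T_\pm$ coincides with $\R^d\times K_\pm$, where $K_\pm$ are convex cones with a common facet $K_0$.

Choose an open ball $A\subset\R^{m-d}$ centered in the relative interior of $K_0$, with $\overline A\subset K_+\cup K_-$ and $0\notin\overline A$. Choose an open cube $I\subset\R^d$ centered at the origin (a point, if $d=0$). We take both in so small a neighbourhood of the origin that the conical description is valid on $2I\times sA$ for $0<s\le1$. The facet $K_0$ divides $A$ into two open half-balls $A_\pm$. The sets
\[
\hat A=\bigcup_{1/2\le s\le1}sA\,,\qquad\hat A_\pm=\bigcup_{1/2\le s\le1}sA_\pm
\]
are open and convex. If $s_h=2^{-h}$, $h\ge0$, then the sets $s_h\hat A$ have bounded overlap.

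Let $\Lambda$ be a large constant, to be fixed independently of $\e$, and let $H$ be the largest integer with $s_H^q\ge\Lambda\e$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sum}
\sum_h\e_h\le C\e\qquad\Longrightarrow\qquad s_H+\sum_{h=0}^Hs_h^{1-q/2}\sqrt{\e_h}\le C(\Lambda)\,\mu_q(\e)\,.
\end{equation}
Indeed $\sum_{h\le H}s_h^{2-q}$ is of order $\log(1/\e)$ if $q=2$, and of order $\e^{2/q-1}$ if $q\ge3$.

\medskip

\noindent{\it Step four:} We prove \eqref{goal} when $r_+$ does not vanish identically on $Z_W$, so that $q=m-d$. We take $\Lambda=1$. Since $r_+(0)=r_-(0)>0$, we may assume that $r\ge c$ on the open set $U=I\times\bigcup_{0<s\le1}sA$. We may also assume that $\kappa\ge c$ on $U\setminus W$.

Fix $\vp\in\mathcal T$. By Proposition \ref{p:key} with $\Om=U$ and $\delta$ small, we have $f\in BV_{loc}(U)$, and $\EE=\EE[c_0v^\wedge Df]$ has mass at most $\e$. The numbers $\e_h=\EE(I\times s_h\hat A)$ satisfy $\sum_h\e_h\le C\e$, and so $\e_h\le Cs_h^q$ for $h\le H$. Let $f_h^\pm$ be the average of $f$ on $I\times s_hA_\pm$. By the Poincar\'e inequality in the variable $w$ and by Lemma \ref{l:E}(iii), for $h<H$,
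\[
|f_h^\pm-f_{h+1}^\pm|\le Cs_h^{1-q}\,|Df|(I\times s_h\hat A_\pm)\le Cs_h^{1-q}\sqrt{\e_h\,(s_h^q+\e_h)}\le Cs_h^{1-q/2}\sqrt{\e_h}\,.
\]
On $W$ the jump of $v$ is at most $C|w|$, so that $\PP(I\times s_HA)\le Cs_H^q$. The first inequality in Lemma \ref{l:E}(iii) then gives
\[
|f_H^+-f_H^-|\le Cs_H^{1-q}\,|Df|(I\times s_HA)\le Cs_H^{1-q}(s_H^q+\e_H)\le Cs_H\,.
\]
Finally, $|f_0^\pm-\vp(b_\pm)|\le C\sqrt\e$ by \eqref{fclose} and \eqref{cells}. By \eqref{sum} we conclude that $|\vp(b_+)-\vp(b_-)|\le C\mu_q(\e)$ for every $\vp\in\mathcal T$. As $\e$ is small, \eqref{goal} follows from \eqref{fourier}.

\medskip

\noindent{\it Step five:} We now assume that $r_+=0$ on $Z_W$, so that $q=n-1-d$. Then $r_\pm$ are linear functions of $w$ alone. After shrinking $A$, we may assume that they are positive on $\overline A$. For $u\in I$ let
\[
Q_h=(u+s_hI)\times s_h\hat A\,,\qquad Q_h^\pm=(u+s_hI)\times s_h\hat A_\pm\,,\qquad\e_h=s_h^{-d}\,\DD(Q_h)\,.
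\]
By Fubini's theorem the average of $\e_h$ over $u\in I$ is at most $\DD(2I\times s_h\hat A)$. We can therefore fix $u$ so that $\sum_h\e_h\le C\e$.

Up to a translation, the part of $F$ above $Q_h^\pm$ is a fixed convex set dilated by the factor $s_h$. Corollary \ref{c:convex} provides $b_h^\pm\in\R^k$ with
\begin{equation}\label{boxes}
|E\Delta F_{b_h^\pm}|_{Q_h^\pm}\le Cs_h\sqrt{s_h^{n-1}\DD(Q_h)}=Cs_h^n\sqrt{\e_h/s_h^q}\,.
\end{equation}
For $h\le H$ the last square root is at most $C/\sqrt\Lambda$. The set $Q_h^\pm\cap Q_{h+1}^\pm$ has measure at least $cs_h^m$, and $r\ge cs_h$ on it. If $\Lambda$ is large enough, the minimum in \eqref{compare} must then be attained at its first entry, and we get
\[
|b_h^\pm-b_{h+1}^\pm|\le Cs_h^{1-q/2}\sqrt{\e_h+\e_{h+1}}\,,\qquad0\le h<H\,.
\]
In the same way \eqref{cells} gives $|b_0^\pm-b_\pm|\le C\sqrt\e$. By \eqref{sum}, the proof of \eqref{goal} will be complete once we show that
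\begin{equation}\label{cross}
|b_H^+-b_H^-|\le2\sup_{Q_H}r\le Cs_H\,.
\end{equation}

\medskip

\noindent{\it Step six:} We prove \eqref{cross}. We translate by $-u$ and dilate $\R^n$ by $1/s_H$, keeping the same notation. Then $Q_H$ becomes the fixed set $Q=I\times\hat A$, we have $\DD(Q)\le C/\Lambda$, and the left-hand side of \eqref{boxes} is at most $C/\sqrt\Lambda$.

Let $A'$ be the ball concentric with $A$ and with half its radius. Set $W'=I\times(A'\cap K_0)$, and let $\mathbf n$ be the unit normal to $W$ pointing into $T_+$. For small $\delta$ the slab $S=\{z+t\mathbf n:z\in W',\ |t|<\delta\}$ lies in $Q$. Denoting by $v_\pm$ the traces of $v$ on $W'$, \eqref{PF} gives
\[
P(E;S\times\R^k)\le\int_{W'}|v_+-v_-|+C\delta+C/\Lambda\,.
\]
If \eqref{cross} fails, every section of $F_{b_H^+}$ above $Q$ is disjoint from every section of $F_{b_H^-}$ above $Q$. Slicing $E$ by lines in the direction $\mathbf n$, we then find
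\[
P(E;S\times\R^k)\ge\frac1\delta\int_0^\delta dt\int_{W'}|E_{z+t\mathbf n}\Delta E_{z-t\mathbf n}|\,d\Ha^{m-1}(z)\ge\int_{W'}(v_++v_-)-C\delta-\frac C{\delta\sqrt\Lambda}\,.
\]
Now $\int_{W'}\min\{v_+,v_-\}$ is a fixed positive number, and the constants do not depend on $\delta$ or $\Lambda$. Choosing first $\delta$ small and then $\Lambda$ large, we reach a contradiction.
\end{proof}

\appendix

\section{Stability in the P\'olya--Szeg\H o inequality}\label{s:ps}

Each of the upper bounds above transfers to the Steiner rearrangement of functions. Let $m\ge0$, and let $u\in W^{1,p}(\R^m\times\R^k)$ be non-negative and not identically zero. Let $u^s$ be its Steiner rearrangement in the variable $y$, and assume that $u^s$ has compact support. We regard $F=\{(z,t,y):0<t<u^s(z,y)\}$ as a symmetral with base $\R^{m+1}$.

\begin{corollary}
If $1<p\le2$ and $\Delta=\int|\nabla u|^p-\int|\nabla u^s|^p$, then
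\[
\min_{b\in\R^k}\int|u(z,y)-u^s(z,y-b)|\,dz\,dy\le\Phi_F\Big(\frac\Delta{p(p-1)}\Big)\,.
\]
In particular, the left-hand side is at most $C(u^s,p)\sqrt\Delta$ if $F$ satisfies \eqref{tau} with $\tau<\infty$, or if $u^s$ is concave on the convex set $\{u^s>0\}$.
\end{corollary}

An estimate of this type was proved in \cite{BCFP} for log-concave $u$. Here no assumption is made on the shape of $u$ beyond those on $u^s$.

\begin{proof}
Let $E=\{(z,t,y):0<t<u(z,y)\}$ and $\Psi(s)=\sqrt{1+s^2}-1$. The symmetral of $E$ is $F$, the left-hand side above is $\alpha(E)$, and
\[
\Df(E)=\int\Psi(|\nabla u|)-\int\Psi(|\nabla u^s|)\,.
\]
Since $s^{p-2}\ge(1+s^2)^{-3/2}$, the function $A(s)=s^p-p(p-1)\Psi(s)$ is convex and non-decreasing on $[0,\infty)$, with $A(0)=0$. The P\'olya--Szeg\H o inequality \cite{BrS,Cap} gives $\int A(|\nabla u^s|)\le\int A(|\nabla u|)$, which is $p(p-1)\Df(E)\le\Delta$. The last assertion follows from Theorem \ref{t:main} and Corollary \ref{c:convex}.
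\end{proof}

\end{document}
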